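\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\Vt}{\tilde{\mathcal{V}}}
\newcommand{\Ht}{\tilde{\mathcal{H}}}
\newcommand{\TZ}{T_{\ZZ}}
\newcommand{\Th}{\widehat{T}_{\ZZ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
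\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Limits of integral classes in the canonical extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schnell proved that the integral classes of bounded self-intersection in a polarized variation of Hodge structure of weight zero have an analytic closure in a space built from a Hodge module. We show that, along a normal crossing divisor, the closure is already analytic in the quotient of Deligne's canonical extension by $F^0$, near every vector that is annihilated by the residues. This holds for all admissible variations of mixed Hodge structure of weights $\leq 0$, and it extends Schnell's theorem to such variations, with arbitrary boundary. For unipotent monodromy, the width of the neighborhood is at least a negative power of the bound on the self-intersection. Examples show that the closure need not be analytic everywhere, and that such a power cannot be avoided. As an application, limit Hodge classes are parametrized by the zero scheme of a section of a vector bundle on a toroidal space; over a compact base, it carries a virtual fundamental class.
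\end{abstract}

\maketitle

\section{Overview}

\subsection{Counting Hodge classes}

The locus where a flat integral class is a Hodge class is the zero set of a section of a vector bundle: one reduces the class modulo $F^0$. If this locus were compact, it would have a virtual fundamental class. But families degenerate, and some classes become Hodge classes only in the limit. For enumerative purposes, one wants a compactification that includes these classes and is still cut out by a section of a vector bundle. The natural candidate for the bundle is the quotient of Deligne's canonical extension by $F^0$. Here is the difficulty with it.

\begin{example*}
On the punctured disk, take the standard nilpotent orbit of rank three and weight zero, and tensor it with the Hodge structure of type $(1,-1),(-1,1)$ on $\ZZ[i]$. The quotient bundle has rank two. There are integral classes $h_k$, all with the same self-intersection, whose images in a suitable frame are the curves
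\[
 \bigl\{(s,1,w) \bigm| s e^{2\pi i w}=e^{-2\pi k}\bigr\}, \qquad k\in\ZZ
\]
(see \S\ref{par:example}). These accumulate along a line over $s=0$, and the closure of their union is not analytic.
\end{example*}

The construction in \cite{Sch14} avoids this behavior by using a coherent sheaf that comes from a Hodge module; the price is that the target is in general no longer a vector bundle. We shall prove that the vector bundle suffices after all. Accumulation of this kind stays away from a large closed subset, which contains the zero section and the images of all the limits considered in \cite{Sch14}.

\subsection{Statement of the problem}

Let $X$ be a complex manifold and $X_0\subseteq X$ a dense Zariski-open subset. Let $\cV$ be a graded-polarized variation of $\ZZ$-mixed Hodge structure on $X_0$, torsion-free and admissible with respect to $X$. We assume that $\cV=W_0\cV$; this is no restriction in the study of Hodge classes, which lie in $W_0$ by definition. Write $Q(h)$ for the self-intersection of the image of $h$ in $\gr^W_0\cV$. Let $\TZ\to X_0$ be the covering space defined by $\cV_\ZZ$, and for $K\geq 0$ put
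\[
 \TZ(K)=\bigl\{(x,h)\in\TZ \bigm| Q(h)\leq K\bigr\}.
\]
For a coherent sheaf $\cF$, let $T(\cF)=\Spec(\Sym\cF)$. Reduction modulo $F^0$ defines a holomorphic mapping $\eps$ from $\TZ$ to the total space of $\cV/F^0\cV$, which is $T(F^1\cV^\vee)$. The preimage of the zero section is the locus of Hodge classes.

Suppose that $\cV\simeq\cV^\vee$ is pure of weight zero, and let $(\cM,F_\bullet)$ be the filtered left $\mathscr D$-module underlying its extension to a Hodge module with strict support $X$. Then $F_{-1}\cM$ extends $F^1\cV^\vee$, and the main result of \cite{Sch14} reads as follows.

\begin{theorem}[Schnell]\label{thm:schnell}
In the pure case, the image under $\eps$ of the set of integral classes with $\abs{Q(h)}\leq K$ has an analytic closure in $T(F_{-1}\cM)$.
\end{theorem}

The problem is to decide how much of this remains true with the canonical extension in place of $\cM$, and without purity. Our proofs apply equally to any union of connected components of $\TZ(K)$, such as the set where $\abs{Q(h)}\leq K$.

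\subsection{The case of a normal crossing divisor}

Suppose that $D=X\setminus X_0$ is a normal crossing divisor. Let $\Vt$ be Deligne's extension of $\cV$ whose residues have eigenvalues in $[0,1)$, and let $E\to X$ be the total space of the vector bundle $\Vt/F^0\Vt$. By Griffiths transversality, each local branch $D_j$ of $D$ through a point $x$ gives a linear mapping
\[
 \Res_j\colon E_x\to \Vt_x/F^{-1}\Vt_x .
\]
Let $\Sigma\subseteq E$ be the set of vectors annihilated by all the $\Res_j$. It contains the zero section, and the entire fiber over each point of $X_0$.

When the local monodromy is unipotent, the closure of $\TZ$ in the total space of $\Vt$ is analytic, and its normalization $\Th$ has toric singularities \cite{Sch07}; we recall the proof in \S\ref{par:toric}. The space $\Th$ depends only on the local system. Let $\Th(K)$ be the closure of $\TZ(K)$ in $\Th$, and $\hat\eps\colon\Th(K)\to E$ the natural extension of $\eps$.

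\begin{theorem}\label{thm:main}
Let $D$ be a normal crossing divisor, and let $K\geq 0$.
\begin{enumerate}[label=(\alph*)]
\item The closure of $\eps(\TZ(K))$ in $E$ is analytic in an open neighborhood $U_K$ of $\Sigma$.
\item If the local monodromy is unipotent, one can choose $U_K$ in such a way that $\hat\eps\colon\Th(K)\to E$ is proper with finite fibers over $U_K$.
\item In \textup{(b)}, one can also arrange the following. For each $x\in X$ and each choice of norms on the fibers at $x$, there is a constant $A$, independent of $K$, such that $U_K$ contains every $v\in E_x$ with
\[
 \abs{\Res_j v}<(A+K+\abs v)^{-A}\quad\text{for all $j$.}
\]
\end{enumerate}
\end{theorem}

If $F^{-1}\cV=\cV$, as for the second cohomology of a family of surfaces twisted by $\ZZ(1)$, then $\Sigma=E$ and the closure is analytic everywhere. One might hope that this is always so, or at least that $U_K$ is independent of $K$. Both hopes fail as soon as the Hodge filtration has one more step.

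\begin{theorem}\label{thm:sharp}
For every $n\geq1$, there are a constant $C$ and a polarized variation of pure $\ZZ$-Hodge structure of weight zero on $(\Delta^*)^n$, with unipotent monodromy and $F^{-2}\cV=\cV$, with the following property. For every $K\geq C$, the closure of $\eps(\TZ(K))$ fails to be analytic at some point $v\in E_0$ with
$\abs v\leq CK^{-(n-1)/2}$.
\end{theorem}

Thus the bound in Theorem~\ref{thm:main}(c) has the correct form in general, and its exponent has to grow with $n$. We have not determined the best exponent.

\subsection{The general case}

For an arbitrary boundary, Theorem~\ref{thm:main} implies the following generalization of Theorem~\ref{thm:schnell}.

\begin{theorem}\label{thm:general}
Let $X_0\subseteq X$ and $\cV=W_0\cV$ be arbitrary as above. Let $(\cM,F_\bullet)$ underlie any mixed Hodge module on $X$ that extends $\cV^\vee$. Then the closure of $\eps(\TZ(K))$ in $T(F_{-1}\cM)$ is analytic.
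\end{theorem}

\subsection{Limit Hodge classes}

Return to the normal crossing case, with unipotent monodromy. Consider a holomorphic arc $\varphi\colon\Delta\to X$ with $\varphi(\Delta^*)\subseteq X_0$, and a single-valued section $h$ of $\cV_\ZZ$ over $\Delta^*$. It extends to a section of $\varphi^*\Vt$. If its value at the origin lies in $F^0$, we call this value a \emph{limit Hodge class}, of self-intersection $Q(h)$. Define $\widehat{\Hdg}(K)\subseteq\Th(K)$ to be the zero scheme of $\hat\eps$.

\begin{corollary}\label{cor:virtual}
The space $\widehat{\Hdg}(K)$ is finite over $X$, and its image in $\Vt$ is exactly the set of limit Hodge classes of self-intersection $\leq K$. If $n=\dim X$ and $E$ has rank $\rho$, then every irreducible component has dimension $\geq n-\rho$. If $X$ is compact, there is a canonical virtual fundamental class in $H_{2(n-\rho)}\bigl(\widehat{\Hdg}(K),\ZZ\bigr)$.
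\end{corollary}

\subsection{Earlier work}

The locus of Hodge classes was first extended across the boundary by Cattani, Deligne, and Kaplan \cite{CDK}. The mixed case is due to Brosnan, Pearlstein, and Schnell \cite{BPS}, and rests on the work on zero loci of normal functions in \cite{BP}; see also \cite{KNU11,Sch12}. The local finiteness theorem of \cite{CDK} treats classes that are exponentially close to $F^0$. The one in \cite{Sch14} treats classes for which $\eps(h)$ is bounded and $\Res_j\eps(h)$ is bounded by a positive power of the equation of $D_j$. Our local result asks for no decay at all, only for a fixed threshold, and it gives a polynomial bound. For exact Hodge classes in pure variations, polynomial estimates of a related kind appear in work of Urbanik \cite{Urb}.

The set $\Sigma$ is the one used by Green, Griffiths, and Kerr \cite{GGK}. The closest precedent for Theorem~\ref{thm:main} is a result of Saito \cite[Corollary~2.7]{Sai08}, who controls the integral classes near $\Sigma$ when $\cV$ is pure of negative weight and $D$ is smooth. He points out that his method does not easily extend to normal crossings. The example above is a weight zero version of one in \cite[\S1.10]{Sai08}.

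Our induction, which removes the fastest variables first, follows the plan of \cite[\S4]{CDK} and \cite{Sch14}. The weighted norm that we use is familiar from \cite{CKS,Kas85} and, in the mixed case, from \cite{KNU08,BP,HP}. The main new ingredients are Lemma~\ref{lem:gap} and the use of Diophantine approximation in \S\ref{par:proof}. The proof does not use Theorem~\ref{thm:schnell} or the finiteness theorems just mentioned.

\section{Local analysis in the normal crossing case}

\subsection{Main result}\label{par:local}

In this chapter, a \emph{variation} is an admissible graded-polarized variation of $\QQ$-mixed Hodge structure on $(\Delta^*)^n$ with unipotent monodromy. We allow arbitrary weights, as well as $n=0$, and we shrink the polydisk when necessary. Write $s_j=e^{2\pi iz_j}$ and $z_j=x_j+iy_j$. Let $V=V_\QQ\otimes\CC$ be the reference fiber, $N_1,\dots,N_n$ the logarithms of the monodromy, and $z\cdot N=\sum z_jN_j$.

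Let $F$ be the limit Hodge filtration, and $V=\bigoplus I^{p,q}$ Deligne's decomposition of the limit mixed Hodge structure. The $N_j$ have type $(-1,-1)$. The period mapping has the normal form
\[
 \Phi(z)=\gamma F,\qquad \gamma=e^{z\cdot N}e^{\Gamma(s)},
\]
where $\Gamma$ is holomorphic, vanishes at the origin, preserves $W$, and strictly lowers the index $p$ \cite[\S2]{BP}. Moreover, $\Gamma$ commutes with $N_j$ along $s_j=0$. Indeed, horizontality says that $e^{-\Gamma}N_je^{\Gamma}-N_j$ lowers $p$ by at most one there, whereas it visibly lowers $p$ by at least two.

Let $\pi_p$ be the projection onto $\bigoplus_{a<p}I^{a,b}$ with kernel $F^p$, and define
\[
 \eps_p(v)=\eps_p(z,v)=\pi_p\gamma^{-1}v .
\]
This represents the class of $v$ modulo $\Phi^p(z)$ in a frame for the canonical extension. Fix a norm $\abs{\,\cdot\,}$ on $V$ and a lattice $V_\ZZ\subseteq V_\QQ$.

\begin{theorem}\label{thm:local}
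There is a constant $A\geq1$ with the following property. Let $R\geq A$, and suppose that $\abs{x_j}\leq1$ and $y_j\geq A$ for all $j$. If $h\in V_\ZZ\cap W_0$ satisfies
\[
 Q(h)\leq R,\qquad \abs{\eps_0(z,h)}\leq R,\qquad
 \abs{N_j\eps_0(z,h)}\leq R^{-A}\quad\text{for all $j$,}
\]
then $\abs h+\abs{e^{-z\cdot N}h}\leq R^A$.
\end{theorem}

We first bound $h$ in a weighted norm. We then find a positive integral combination of the $N_j$, belonging to the largest $y_j$, that annihilates $h$. Moving $z$ in the corresponding direction reduces the number of large variables.

\subsection{Degenerating variations}\label{par:facts}

We use the following four results.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item For $J\subseteq\{1,\dots,n\}$, the weight filtration $M(J)$ of $\sum_{j\in J}N_j$ relative to $W$ exists. Every $N_j$ preserves it, and lowers it by two if $j\in J$. The weight filtration of $\sum_{j\in J'}N_j$ relative to $M(J)$ is $M(J\cup J')$. See \cite{Kas86} or \cite[\S2]{BP}. We put $M^k=M(\{1,\dots,k\})$; thus $M^0=W$, and $M^n$ is the limit weight filtration.

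\item There is a decomposition $V=\bigoplus_{\ell\in\ZZ^{n+1}}V^\ell$, with $\ell=(\ell_0,\dots,\ell_n)$, such that $M^k_w=\bigoplus_{\ell_k\leq w}V^\ell$ for all $k,w$, and such that each $V^\ell$ is the sum of its intersections with the $I^{p,q}$. It comes from Deligne's commuting gradings; see \cite{Schw} and \cite[\S2]{BP}. We take $\abs{\,\cdot\,}$ to be a hermitian norm for which the spaces $V^\ell\cap I^{p,q}$ are orthogonal.

\item Let $\Gamma_J$ be obtained from $\Gamma$ by setting $s_j=0$ for $j\in J$. The weight filtration $M(J)$ and the period mapping $e^{z\cdot N}e^{\Gamma_J(s)}F$ define a variation $\cV_J$ with the same limit mixed Hodge structure. This is the usual boundary variation. Admissibility is in \cite{Kas86}; graded polarizations come from the pure case \cite[Proposition~2.10]{CK}, because $\gr^{M(J)}V$ is canonically the direct sum of the $\gr^{M(J)}\gr^W_wV$.

\item Consider the region where $\abs{x_j}\leq 1$ and $y_1\geq\dots\geq y_n\gg0$. Put $y_{n+1}=1$ and $\tau_k=y_k/y_{k+1}$, and define the \emph{weighted norm}
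\[
 \norm v^2=\sum_\ell\tau^\ell\abs{v^\ell}^2,\qquad
 \tau^\ell=\tau_1^{\ell_1}\dotsm\tau_n^{\ell_n}.
\]
On $\gr^W_wV=\bigoplus_{\ell_0=w}V^\ell$, the Hodge norm at $z$ is uniformly equivalent to $y_1^{-w/2}\norm{\,\cdot\,}$. This is the norm estimate for pure variations \cite[Theorem~5.21]{CKS}, \cite[Theorem~3.4.1]{Kas85}.
\end{enumerate}

By the uniqueness of relative weight filtrations, an endomorphism that preserves $W$ and commutes with $N_1,\dots,N_k$ preserves $M^1,\dots,M^k$. We also have
\begin{equation}\label{eq:kernel}
 W_0\cap\ker(N_1+\dots+N_k)\subseteq M^k_0 .
\end{equation}
Indeed, for $a>0\geq w$, the operator $N_1+\dots+N_k$ is injective on $\gr_a^{M^k}\gr^W_wV$, and hence on $\gr_a^{M^k}W_0$.

\subsection{Boundedness results}

Let $z$ lie in the region of (F4). The letter $C$ denotes constants that depend only on the variation. Since all $\tau_k\geq1$, a fixed real-linear mapping that preserves $M^1,\dots,M^n$ is bounded in the weighted norm. This applies to complex conjugation; it also shows that changing the decomposition in (F2) changes $\norm{\,\cdot\,}$ by a bounded factor. Write $\Gamma_k=\Gamma_{\{1,\dots,k\}}$ and $\gamma_k=e^{z\cdot N}e^{\Gamma_k}$, so that $\gamma_0=\gamma$.

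\begin{lemma}\label{lem:operators}
For the weighted operator norm and $1\leq j,k\leq n$, one has
\[
 \norm{N_j}\leq C/y_j,\qquad \norm{\gamma^{\pm1}}\leq C,\qquad
 \norm{\gamma^{-1}-\gamma_k^{-1}}\leq C/y_k .
\]
\end{lemma}

\begin{proof}
The operator $N_j$ preserves all the $M^k$ and lowers $M^j,\dots,M^n$ by two. Since $\tau_j\dotsm\tau_n=y_j$, this gives the first inequality. The operator $\Gamma_{k-1}-\Gamma_k$ is $O(\abs{s_k})$ and preserves $M^1,\dots,M^{k-1}$. Since $\tau_k,\dots,\tau_n\leq y_k$, its weighted norm is at most $Cy_k^Ce^{-2\pi y_k}\leq C'/y_k$. As $\Gamma_n=0$, the other inequalities follow by summing and exponentiating.
\end{proof}

In particular, $\norm{\eps_p(v)}\leq C\norm v$, and $\norm{\eps_p(v)}$ is uniformly equivalent to the weighted distance from $v$ to $\Phi^p(z)$. We denote by $[v]$ the image of $v\in W_w$ in $\gr^W_wV$. Note that $\eps_p$ preserves $W$ and that $\eps_p([v])=[\eps_p(v)]$.

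\begin{lemma}\label{lem:transverse}
\begin{enumerate}[label=(\alph*)]
\item If $v\in W_w$ and $p+q>w$, then
\[
 \norm v\leq C\bigl(\norm{\eps_p(v)}+\norm{\eps_q(\bar v)}\bigr).
\]
\item If $v\in W_0$ is real, then
$\norm v\leq C\bigl(\norm{\eps_0(v)}+\max(Q(v),0)^{1/2}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a Hodge structure of weight $w<p+q$, every component of type $(a,w-a)$ has $a<p$ or $w-a<q$. The Hodge norm of a vector is therefore at most its distance to $F^p$ plus the distance of its conjugate to $F^q$. By (F4), $\norm{[v]}$ satisfies the asserted bound. Lift $[v]$ to $v'\in W_w$ with $\norm{v'}=\norm{[v]}$. Then $\norm{\eps_p(v')}$ and $\norm{\eps_q(\bar v')}$ satisfy it too, and we conclude by induction on $w$, applied to $v-v'\in W_{w-1}$.

(b) In a polarized Hodge structure of weight zero, the square of the Hodge norm of a real vector $u$ equals $Q(u)+4\sum\norm{u^{p,-p}}^2$, summed over odd $p<0$. By (F4), this bounds $\norm{[v]}$. Choose a real lift $v'$ with $\norm{v'}\leq C\norm{[v]}$, and apply (a) to $v-v'\in W_{-1}$ with $p=q=0$.
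\end{proof}

\subsection{Integral sequences}

We shall prove Theorem~\ref{thm:local} by contradiction, using sequences indexed by $m$. We suppress the index and pass to subsequences freely. Fix a sequence $R=R(m)\to\infty$. A sequence of numbers or vectors $a$ is
\begin{itemize}
\item \emph{moderate} if there is a constant $c$ such that $\abs a\leq R^c$ for $m\gg0$;
\item \emph{negligible} if, for every constant $c$, one has $\abs a\leq R^{-c}$ for $m\gg0$;
\item \emph{large} if $1/\abs a$ is negligible.
\end{itemize}
For vectors, these words always refer to the fixed norm $\abs{\,\cdot\,}$. Every sequence has a moderate or a large subsequence. The letter $\nu$ denotes a negligible sequence of positive numbers, which may change from line to line. A sequence of vectors is \emph{integral} if it lies in a fixed lattice in $V_\QQ$.

Fix also a sequence $z=z(m)$ with $\abs{x_j}\leq1$ and $y_j\to\infty$ for all $j$. After renumbering the variables, we may assume that $y_1\geq\dots\geq y_n$ and that each $\tau_k$ is either moderate or large. There is then an integer $d\geq0$ such that $y_1,\dots,y_d$ are large and $y_{d+1},\dots,y_n$ are moderate.

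An error that is small in the fixed norm can be enormous in the weighted norm. The key observation is that, for an integral class, it is still small \emph{relative to the class}.

\begin{lemma}\label{lem:gap}
Let $h$ be an integral sequence, and $b$ a sequence in $V$ such that $\eps_p(h)-b$ is negligible. Along a subsequence,
\[
 \norm{\eps_p(h)^\ell}\leq\norm{b^\ell}+\nu\norm h\quad\text{for every $\ell$.}
\]
\end{lemma}

\begin{proof}
We may assume that $h\neq0$, and that each of the ratios $\tau^{\ell/2}/\norm h$ with $V^\ell\neq0$ is either moderate or large. Let $L$ be the set of $\ell$ for which it is moderate. For $\ell\in L$, the assertion is clear, because
\[
 \norm{\eps_p(h)^\ell-b^\ell}\leq\tau^{\ell/2}\abs{\eps_p(h)-b}\leq\nu\norm h .
\]

Now let $V_L=\bigoplus_{\ell\in L}V^\ell$. Since all $\tau_k\geq1$, and since $\tau_{d+1},\dots,\tau_n$ are moderate,
\[
 V_L=\sum_{\ell\in L}M^1_{\ell_1}\cap\dots\cap M^d_{\ell_d}.
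\]
Thus $V_L$ is defined over $\QQ$ and is preserved by $\gamma_d$. For $\ell\notin L$, the quantity $\abs{h^\ell}\leq\tau^{-\ell/2}\norm h$ tends to zero. The image of a lattice in $V/V_L$ is discrete, and so $h\in V_L$ for $m\gg0$. Hence $\pi_p\gamma_d^{-1}h\in V_L$. For $\ell\notin L$, we conclude that
\[
 \norm{\eps_p(h)^\ell}\leq\norm{\gamma^{-1}h-\gamma_d^{-1}h}\leq\nu\norm h
\]
by Lemma~\ref{lem:operators}; the middle term is zero if $d=0$.
\end{proof}

\begin{corollary}\label{cor:vanishing}
If $h\in W_{2p-1}$ is integral and $\eps_p(h)$ is negligible, then $h=0$ for $m\gg0$.
\end{corollary}

\begin{proof}
Every subsequence has a further subsequence along which
$\norm h\leq C\norm{\eps_p(h)}\leq\nu\norm h$, by Lemma~\ref{lem:transverse}(a) and Lemma~\ref{lem:gap} with $b=0$.
\end{proof}

\subsection{Mechanism of the induction}\label{par:induction}

Suppose that $d\geq1$, and let $r\leq d$ be the smallest index for which $\tau_r$ is large. Then $y_1/y_r$ is moderate and
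\[
 t=y_1/y_{r+1}
\]
is large. We shall replace $\cV$ by $\cV_{\{1,\dots,r\}}$. This replaces $\gamma$ by $\gamma_r$, and each of $M^0,\dots,M^{r-1}$ by $M^r$. It has the following effects.

First, the old and the new weighted norm bound each other up to moderate factors, because $\tau_1,\dots,\tau_{r-1}$ are moderate. Second, if $\norm h$ is moderate, then $\eps_p(h)$ changes by a negligible vector. Indeed, $\abs h\leq y_1^C\norm h$, and therefore
\[
 \abs{\gamma^{-1}h-\gamma_r^{-1}h}\leq Cy_1^Ce^{-2\pi y_r}\norm h;
\]
this is negligible because $y_r$ is large and $y_1\leq y_r^2$ for $m\gg0$.

After the replacement, the operators $N_1,\dots,N_r$ commute with $\gamma$ and lower $W$ by two. We can write
\[
 \gamma=e^Z\gamma',\qquad Z=z_1N_1+\dots+z_rN_r,
\]
where $\gamma'$ is the normal form of a variation $\cV'$ in the variables $z_{r+1},\dots,z_n$, with the same weight filtration $W$. On $\gr^WV$, the mappings $\eps_p$ for $\cV$ and for $\cV'$ agree. The weighted norm $\norm{\,\cdot\,}'$ of $\cV'$ satisfies
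\begin{equation}\label{eq:norms}
 \norm v=t^{w/2}\norm v'\qquad\text{for } v\in\bigoplus_{\ell_0=w}V^\ell .
\end{equation}

As a first application, we show that an integral class that is almost in $F^p$ cannot be too short.

\begin{lemma}\label{lem:lower}
Let $h$ be an integral sequence. If $\eps_p(h)$ and $y_1^{-p}\norm h$ are both negligible, then $h=0$ for $m\gg0$.
\end{lemma}

\begin{proof}
A Tate twist by $\QQ(p)$ multiplies the weighted norm by $y_1^{-p}$, so we may take $p=0$. We use induction on $n$, and assume that $h\neq0$ along a subsequence. If $d=0$, which includes the case $n=0$, then $\abs h$ is negligible; this contradicts integrality.

If $d\geq1$, make the replacement above, which preserves the hypotheses. We may assume that $h\in W_w$ and that $[h]\in\gr^W_wV$ is nonzero, for a fixed $w$. The sequence $[h]$ is integral and $\eps_0([h])$ is negligible, so $w\geq0$ by Corollary~\ref{cor:vanishing}. By \eqref{eq:norms}, $\norm{[h]}'\leq\norm h$ is negligible. This contradicts the inductive hypothesis for $\gr^W_w\cV'$.
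\end{proof}

\subsection{Proof of the estimate}\label{par:proof}

\begin{proposition}\label{prop:sequences}
Let $h\in W_0$ be an integral sequence. Suppose that $\max(Q(h),0)$ and $\eps_0(h)$ are moderate, and that $N_j\eps_0(h)$ is negligible for $j\leq d$. Then $h$ and $e^{-z\cdot N}h$ are moderate along a subsequence.
\end{proposition}

This implies Theorem~\ref{thm:local}. If that theorem were false, we could choose a counterexample $(R,z,h)$ for each $A=m$. The resulting sequences would satisfy the hypotheses of the proposition, but $\abs h+\abs{e^{-z\cdot N}h}>R^m$ would be large.

We prove the proposition by induction on $d$, for all variations at once.

\step{1} We show that $\norm h$ is moderate. Let $b$ be the orthogonal projection of $\eps_0(h)\in W_0$ to $W_0\cap\ker N_1\cap\dots\cap\ker N_d$. Then $b$ is moderate and $\eps_0(h)-b$ is negligible. By \eqref{eq:kernel},
\begin{equation}\label{eq:b}
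 b\in M^0_0\cap M^1_0\cap\dots\cap M^d_0 ,
\end{equation}
and so $\norm b$ is moderate. Lemmas~\ref{lem:transverse}(b) and~\ref{lem:gap} give
\[
 \norm h\leq C\bigl(\norm b+\nu\norm h+\max(Q(h),0)^{1/2}\bigr),
\]
which proves the claim. If $d=0$, then all the $z_j$ are moderate, and the proposition follows.

\step{2} Suppose that $d\geq1$, and replace $\cV$ by $\cV_{\{1,\dots,r\}}$ as in \S\ref{par:induction}. From now on, all notation refers to the new variation. It remains true that $\norm h$ is moderate, that $\eps_0(h)-b$ is negligible, and that \eqref{eq:b} holds. In particular, $\norm b'$ is moderate. We no longer know that $h\in W_0$.

\step{3} We show that $h\in W_0$ along a subsequence. Otherwise, we may assume that $h\in W_w$ has a nonzero image $[h]\in\gr^W_wV$, for a fixed $w>0$. Since $b\in W_0$, the sequence $\eps_0([h])$ is negligible. So is $\norm{[h]}'\leq t^{-w/2}\norm h$. This contradicts Lemma~\ref{lem:lower} for $\gr^W_w\cV'$.

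\step{4} Put $Y=y_1N_1+\dots+y_rN_r$. In this step and the next, brackets denote images in $\gr^W_{-2}V$. We show that $\norm{[Yh]}$ is negligible.

For $j\leq r$, the sequence $N_jh$ is integral, and $\eps_{-1}(N_jh)=N_j\eps_0(h)$ is negligible. Lemmas~\ref{lem:gap} and~\ref{lem:operators} give $\norm{\eps_{-1}(N_jh)}\leq\nu\norm h/y_j$. Consequently,
\begin{equation}\label{eq:Yh}
 \norm{\eps_{-1}(Yh)}\ \text{is negligible.}
\end{equation}

Let $P$ be the projection onto $W_{-2}=\bigoplus_{\ell_0\leq-2}V^\ell$, and let $h'$ be the real part of $h-Ph$. Then $h'\in W_0$ and $h-h'\in W_{-2}$, and \eqref{eq:norms} gives $\norm{h'}'\leq Ct^{1/2}\norm h$. Consider the vector
\[
 v=h-e^Zh'\in W_{-2}.
\]
We have $\eps_0(v)=P\eps_0(v)=P\eps_0(h)-P\pi_0\gamma'^{-1}h'$. Estimate the first term by Lemma~\ref{lem:gap} and the second by Lemma~\ref{lem:operators} for $\cV'$. Since $\norm{Pu}\leq t^{-1}\norm u'$ for every $u$, we obtain
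\[
 \norm{\eps_0(v)}\leq t^{-1}\norm b'+\nu\norm h+Ct^{-1/2}\norm h,
\]
which is negligible. On the other hand, $h$ and $h'$ are real, and so
\[
 [\bar v]=[v]+2i[Yh].
\]
Since $\norm{\eps_{-1}(v)}\leq\norm{\eps_0(v)}$, it follows from \eqref{eq:Yh} that $\norm{\eps_{-1}([\bar v])}$ is negligible too. Now apply Lemma~\ref{lem:transverse}(a) to $\gr^W_{-2}\cV$, with $p=0$ and $q=-1$. It shows that $\norm{[v]}$ is negligible, and hence so is $\norm{[Yh]}$.

\step{5} We find positive integers $c_1,\dots,c_r$, depending on $m$, such that
\begin{equation}\label{eq:relation}
 (c_1N_1+\dots+c_rN_r)h=0 .
\end{equation}
Fix a negligible sequence $\nu>0$ that bounds $\norm{[Yh]}$ and all $\abs{N_j\eps_0(h)}$ with $j\leq r$. Let $B=\lceil\nu^{-1/(2r)}\rceil$. Then $B$ is large, while $B^r\nu$ is negligible. By Dirichlet's approximation theorem, there are integers $1\leq q\leq B^r$ and $c_1,\dots,c_r$ with
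\[
 \abs{c_j-qy_j/y_r}\leq1/B .
\]
Because $y_j\geq y_r$, we have $1\leq c_j\leq 2B^ry_1/y_r$. The sequence $g=\sum_{j\leq r}c_jN_jh$ is integral and lies in $W_{-2}$, and $\eps_{-1}(g)=\sum c_jN_j\eps_0(h)$ is negligible. Furthermore,
\[
 y_r\norm{[g]}\leq q\norm{[Yh]}+\frac1B\sum_{j\leq r}y_r\norm{N_jh}
 \leq B^r\nu+\frac CB\norm h ,
\]
and so $y_1\norm{[g]}$ is negligible. Lemma~\ref{lem:lower}, applied to $\gr^W_{-2}\cV$ with $p=-1$, gives $[g]=0$. Thus $g\in W_{-3}$, and Corollary~\ref{cor:vanishing} gives $g=0$.

\step{6} Put $c=(c_1,\dots,c_r,0,\dots,0)$ and
\[
 \tilde z=z-i\lambda c,\qquad\lambda=\min_{j\leq r}\frac{y_j-R}{c_j}>0 .
\]
All the imaginary parts $\tilde y_j\leq y_j$ still tend to infinity. Along a subsequence, one of $\tilde y_1,\dots,\tilde y_r$ equals $R$, so the large variables of $\tilde z$ form a proper subset of those of $z$. By \eqref{eq:relation}, and because $\Gamma$ is now independent of $s_1,\dots,s_r$,
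\[
 e^{-\tilde z\cdot N}h=e^{-z\cdot N}h
 \qquad\text{and}\qquad \eps_0(\tilde z,h)=\eps_0(z,h).
\]
We know that $h\in W_0$. For the polarization on the new $\gr^W_0$, the number $\abs{Q(h)}$ is at most the square of the Hodge norm at $z$, which is moderate by (F4). The pair $(\tilde z,h)$ therefore satisfies the hypotheses of the proposition for the new variation, with a smaller value of $d$. This completes the induction. \qed

\section{Construction of the extension space}

\subsection{The closure of the local system}\label{par:toric}

Let $D$ be a normal crossing divisor, and assume that the local monodromy is unipotent. Near a given point, choose coordinates in which $D\subseteq\{s_1\dotsm s_n=0\}$; we have $N_j=0$ if $\{s_j=0\}$ is not part of $D$. The part of $\TZ$ over $(\Delta^*)^n$ is dense, so it suffices to consider that part. Write $\mathbf e(z)=(e^{2\pi iz_1},\dots,e^{2\pi iz_n})$. In the trivialization $\Vt\simeq\Delta^n\times V$ given by $e^{z\cdot N}$, it is the union of the parts over $\Delta^n$ of the sets
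\[
 C_h=\bigl\{(\mathbf e(z),e^{-z\cdot N}h)\bigm| z\in\CC^n\bigr\},\qquad h\in V_\ZZ .
\]
The following result is due to Schnell \cite{Sch07}. We include a short proof.

\begin{proposition}\label{prop:toric}
The closure of $\TZ$ in $\Vt$ is analytic, and its normalization is locally a toric variety. Its points are the values at the origin of single-valued integral sections along arcs $\varphi\colon\Delta\to X$ with $\varphi(\Delta^*)\subseteq X_0$.
\end{proposition}

\begin{proof}
We use the fact that the orbits of a unipotent group in a representation are closed. Let $S=\{a\in\ZZ^n\mid(a\cdot N)h=0\}$, and choose a complement $S'$ in $\ZZ^n$. The stabilizer of $h$ in $\CC^n$ is $S_\CC$, and so
\[
 S'_\CC\times\CC^n\to\CC^n\times V,\qquad
 (w,u)\mapsto\bigl(\mathbf e(w)u,\,e^{-w\cdot N}h\bigr),
\]
is a closed embedding. It identifies the closure of $C_h$ with the product of $S'_\CC$ and the closure of the subtorus $\mathbf e(S_\CC)$. The latter is a toric variety, which contains the origin if and only if $S$ contains a vector $a$ with positive entries. In that case, the point $(0,e^{-w\cdot N}h)$ is the value of $h$ along the arc $s_j=e^{2\pi iw_j}t^{a_j}$. Conversely, every value along an arc lies in the closure of $\TZ$.

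It remains to see that the distinct sets $C_h$ form a locally finite family. Using the monodromy, we can keep the real part of $z$ bounded. It then suffices to show that an integral sequence $h$ has a constant subsequence whenever $e^{-iy\cdot N}h$ is bounded, for a sequence $y\in\RR^n$. We use induction on the least $k$ such that all products of $k$ of the $N_j$ annihilate the sequence. We may thus assume that each $g_j=N_jh$ is constant. The vectors $e^{-iy\cdot N}g_j$ are bounded, and the orbit of $(g_1,\dots,g_n)$ is closed. Hence $y=a+O(1)$, where $a$ is real and $(a\cdot N)g_j=0$ for all $j$. It follows that $e^{-ia\cdot N}h=h-i(a\cdot N)h$ is bounded. So is its real part $h$.
\end{proof}

The normalization $\Th$ contains $\TZ$ as the complement of a nowhere dense analytic subset. Since $Q$ is locally constant on $\TZ$, the subset $\Th(K)$ is open and closed in $\Th$.

\subsection{Finiteness near $\Sigma$}

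We now prove Theorem~\ref{thm:main} for unipotent monodromy. In the coordinates above, the mapping $u\mapsto\pi_0e^{-\Gamma(s)}u$ identifies $E$ with $\Delta^n\times\pi_0V$. It identifies $\eps$ with $\eps_0$, and $\Res_j$ at the origin with a constant multiple of $N_j$. With $A$ as in Theorem~\ref{thm:local}, consider the open set
\[
 U=\bigl\{(s,v)\bigm|\abs{s_j}<e^{-2\pi A}\text{ and }
 \abs{N_jv}<(A+K+\abs v)^{-A}\text{ for all $j$}\bigr\}.
\]
It contains the fiber of $\Sigma$ over the origin. Suppose that a point of $\TZ(K)$ over $(\Delta^*)^n$ has image $(s,u)\in\Vt$ and image $(s,v)\in U$. Theorem~\ref{thm:local}, with $R=A+K+\abs v$, gives
\[
 \abs u\leq(A+K+\abs v)^A .
\]
By continuity, the same inequality holds on all of $\hat\eps^{-1}(U)$. Since $\Th(K)\to\Vt$ is finite, $\hat\eps$ is proper over $U$. Each of its fibers is a compact analytic space that is finite over a vector space, and is therefore a finite set.

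Let $U_K$ be the union of the sets $U$ over all points of $X$. This proves (b), and also (c), since a change of norms can be absorbed by increasing $A$. The image of $\hat\eps$ in $U_K$ is closed and analytic by the finite mapping theorem, and $\eps(\TZ(K))\cap U_K$ is dense in it. This proves (a) in the unipotent case.

\begin{proof}[Proof of Corollary~\ref{cor:virtual}]
The zero section is contained in $U_K$, so $\widehat{\Hdg}(K)$ is finite over $X$. Its image in $\Vt$ is described by Proposition~\ref{prop:toric}. It is the zero scheme of a section of a vector bundle of rank $\rho$ on the space $\Th(K)$, which has pure dimension $n$; this gives the bound on the dimension. The pullback of the Thom class of $E$ under $\hat\eps$ is a cohomology class of degree $2\rho$ with support in $\widehat{\Hdg}(K)$. If $X$ is compact, then so is this support. The virtual class is the cap product of this class with the Borel--Moore fundamental class of $\Th(K)$.
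\end{proof}

\subsection{Analyticity of the closure}

Let $\cF$ be any coherent extension of $F^1\cV^\vee$ to $X$, and write $\cZ(\cF)$ for the closure of $\eps(\TZ(K))$ in $T(\cF)$. We need two formal properties.

\begin{enumerate}[label=(\roman*)]
\item Let $p\colon T(\cF)\to T(\cF')$ be a holomorphic mapping over $X$ that is the identity over $X_0$. If $\cZ(\cF')$ is analytic at $p(\xi)$, then $\cZ(\cF)$ is analytic at $\xi$. Indeed, $\cZ(\cF)$ is the closure of the part of $p^{-1}\cZ(\cF')$ over $X_0$, and the closure of a difference of analytic sets is analytic.
\item Let $f\colon X'\to X$ be a proper surjective mapping of complex manifolds, with $f^{-1}(X_0)$ dense. If the set $\cZ(f^*\cF)$ for the pullback of $\cV$ is analytic at every point above $\xi\in T(\cF)$, then $\cZ(\cF)$ is analytic at $\xi$. Indeed, $T(f^*\cF)\to T(\cF)$ is proper and maps one closure onto the other, so Remmert's theorem applies.
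\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) in general]
The local monodromy is quasi-unipotent, because $\cV$ is integral and graded-polarized. Locally, it becomes unipotent after a covering $f\colon X'\to X$ that extracts roots of the equations of the $D_j$. Let $\Vt'$, $E'$ and $\Sigma'$ be the corresponding objects on $X'$. Our choice of eigenvalues gives an inclusion $f^*\Vt\subseteq\Vt'$, compatible with the connections and the Hodge filtrations. The induced mapping $f^*E\to E'$ therefore sends the preimage of $\Sigma$ into $\Sigma'$. Now apply the unipotent case, followed by (i) and (ii).
\end{proof}

To deduce Theorem~\ref{thm:general}, we need to know that $F_{-1}\cM$ has enough sections. The next lemma is a mixed version of the comparison used in \cite{Sch12,Sch14}.

\begin{lemma}\label{lem:sections}
Let $f\colon X'\to X$ be a holomorphic mapping of complex manifolds. Suppose that $X_0'=f^{-1}(X_0)$ is the complement of a normal crossing divisor, along which $\cH=f^*\cV^\vee$ has unipotent monodromy. Then locally on $X'$, every section of $F^1\Ht$, and every first derivative of a section of $F^2\Ht$, agrees on $X_0'$ with a section of $f^*F_{-1}\cM$.
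\end{lemma}

\begin{proof}
We first construct, locally on $X'$, a mixed Hodge module $\cM'$ that extends $\cH$, with a morphism $F_{-1}\cM'\to f^*F_{-1}\cM$ that is the identity on $X_0'$. For a projection, take the usual pullback. By factoring $f$ through its graph, it remains to treat restriction to a smooth hypersurface $t=0$.

Let $V^\bullet\cM$ be the Kashiwara--Malgrange filtration, indexed so that $t\partial_t-\alpha$ is nilpotent on $\gr_V^\alpha\cM$. Take $\cM'$ to be the cokernel of $t\colon\gr_V^{-1}\cM\to\gr_V^0\cM$, with the induced filtration. This mapping underlies the morphism $\mathrm{Var}$ of mixed Hodge modules, and is therefore strict. We also have $F_kV^{>0}\cM=tF_kV^{>-1}\cM$; see \cite[\S3.2]{Sai88} and \cite[\S2]{Sai90}. Consequently,
\[
 F_k\cM'=F_kV^0\cM\big/tF_kV^{-1}\cM ,
\]
which maps to $F_k\cM/tF_k\cM$. Where $\cM$ is a variation, $\cM'$ is its restriction and this mapping is the identity.

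Now let $j\colon X_0'\to X'$ be the inclusion. There is a morphism of mixed Hodge modules $j_!\cH\to\cM'$ that extends the identity. By Saito's description of $j_!$ in the normal crossing case \cite[3.10, 3.11, 3.27]{Sai90}, sections of $F^p\Ht$ define sections of $F_{-p}j_!\cH$, and hence of $F_{-p}\cM'$. The lemma follows because differentiation maps $F_{-2}\cM'$ into $F_{-1}\cM'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The assertion is local on $X$. Apply (ii) to an embedded resolution of $X\setminus X_0$, and then, locally on the resolution, to a covering that makes the monodromy unipotent. We are reduced to showing that $\cZ(\cF)$ is analytic for $\cF=f^*F_{-1}\cM$, with $f$ as in Lemma~\ref{lem:sections}.

Work locally on $X'$, and let $E=T(F^1\Ht)$ and $\Sigma$ refer to $X'$. By lifting a frame of $F^1\Ht$ to $\cF$, we obtain a holomorphic mapping $p\colon T(\cF)\to E$ that is the identity over $X_0'$. Let $\sigma$ be a section of $F^2\Ht$, and let $s_j=0$ be a branch of the divisor. The section $s_j\nabla_{\partial/\partial s_j}\sigma$ of $F^1\Ht$ is a function on $E$. By the lemma, its pullback under $p$ agrees over $X_0'$ with $s_j$ times a holomorphic function on $T(\cF)$. It therefore vanishes at every point $\xi\in\cZ(\cF)$ with $s_j=0$. This says that
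\[
 0=\langle\Res_j\sigma,p(\xi)\rangle=-\langle\sigma,\Res_jp(\xi)\rangle .
\]
Since $F^2\Ht$ is dual to the quotient of the canonical extension of $f^*\cV$ by $F^{-1}$, we get $p(\xi)\in\Sigma$. By Theorem~\ref{thm:main} and (i), the closed set $\cZ(\cF)$ is analytic at each of its points.
\end{proof}

\section{Examples where the closure is not analytic}

\subsection{Description of the variation of Hodge structure}\label{par:example}

The variation in Theorem~\ref{thm:sharp} is a tensor product $G\otimes\mathcal B$ of a constant Hodge structure and a nilpotent orbit, both of weight zero.

Let $L$ be the lattice with basis $\lambda_1,\dots,\lambda_n$ and form $(\lambda_i,\lambda_j)=4-2\delta_{ij}$. It is even, of signature $(1,n-1)$. Put $B_\ZZ=\ZZ e\oplus L\oplus\ZZ f$, with the form $Q_B$ that equals $-(\ ,\ )$ on $L$ and makes $e,f$ a hyperbolic pair orthogonal to $L$. Define
\[
 N_je=\lambda_j,\qquad N_j\lambda=(\lambda_j,\lambda)f\quad(\lambda\in L),\qquad N_jf=0,
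\]
and let $F^1=\CC e$ and $F^0=\CC e\oplus L_\CC$. The $e^{N_j}$ are commuting integral isometries. The form $Q_B$ has signature $(n,2)$, and
\[
 Q_B\bigl(e^{z\cdot N}e,e^{\bar z\cdot N}e\bigr)
 =-2\Bigl(\sum y_j\lambda_j,\sum y_j\lambda_j\Bigr)<0 .
\]
Thus $e^{z\cdot N}F$ defines a polarized variation $\mathcal B$ on $(\Delta^*)^n$.

Let $\theta=2^{1+1/n}$, an algebraic integer of degree $n$. Let $\Lambda=\ZZ[\theta]$, with basis $1,\theta,\dots,\theta^{n-1}$, and put $G_\ZZ=\Lambda\oplus\ZZ g$. In the resulting coordinates, take
\[
 Q_G=u_1^2+\dots+u_{n-1}^2-u_n^2-u_{n+1}^2 .
\]
The vector $(1,\theta,\dots,\theta^{n-2},-\theta^{n-1})\in\Lambda_\RR$ has negative square, because $\theta\geq2$. Let $\omega$ be a real multiple of it with $Q_G(\omega,\omega)=-1$. Then $F^1G=\CC(\omega+ig)$ defines a polarized Hodge structure $G$, of type $(1,-1),(0,0),(-1,1)$.

For $a\in\Lambda$, let $a^-$ be its image in the line $G_\CC/F^0G$. Up to a constant factor, this is $Q_G(a,\omega)$, and hence it is proportional to the value of $a\in\ZZ[\theta]$ as a real number. Note also that $\Lambda_\CC\to G_\CC/F^1G$ is an isomorphism, under which $i\omega$ corresponds to $g$. For $\cV=G\otimes\mathcal B$, we have $F^{-2}\cV=\cV$, and $E$ is the trivial bundle with fiber
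\[
 \bigl((G_\CC/F^0G)\otimes L\bigr)\oplus\bigl(\Lambda_\CC\otimes f\bigr).
\]

\subsection{Limit points near the zero section}

We now prove Theorem~\ref{thm:sharp}. Let $H\geq1$. By the pigeonhole principle, there is a nonzero $a\in\Lambda$ whose coordinates are $O(H)$ and whose value as a real number is $O(H^{1-n})$. The elements $a_j=\pm\theta^{j-1}a$, for $1\leq j\leq n$, satisfy the same bounds and form a basis of $\Lambda_\QQ$. Write $\omega=\sum\alpha_ja_j$. The coordinates of $\omega$ are linearly independent over $\QQ$, so no $\alpha_j$ is zero. Choose the signs so that all $\alpha_j>0$.

Let $\lambda_1^*,\dots,\lambda_n^*\in L_\QQ$ be the dual basis for $(\ ,\ )$, and let $\kappa$ be a common denominator. For $k\in\ZZ$, consider the integral class
\[
 h_k=\kappa\Bigl(\sum_ja_j\otimes\lambda_j^*+kg\otimes f\Bigr).
\]
Its self-intersection is independent of $k$ and is $O(H^2)$. If $K$ is sufficiently large, we can therefore take $H$ to be a fixed multiple of $K^{1/2}$ and have $\abs{Q(h_k)}\leq K$. Reducing $e^{-z\cdot N}h_k$ modulo $F^0$ gives
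\[
 \eps(z,h_k)=v+\kappa\sum_j(ik\alpha_j-z_j)\,a_j\otimes f,
 \qquad v=\kappa\sum_ja_j^-\otimes\lambda_j^* ,
\]
and $\abs v=O(H^{1-n})=O(K^{-(n-1)/2})$.

Given $w\in\CC^n$, put $z_j=ik\alpha_j-w_j$ and let $k\to\infty$. Then $s\to0$, while $\eps(z,h_k)=v+\kappa\sum w_ja_j\otimes f$ stays constant. The closure $\cZ$ of $\eps(\TZ(K))$ thus contains the $n$-dimensional affine space $v+\Lambda_\CC\otimes f$ in the fiber $E_0$. On the other hand, the part of $\cZ$ over $(\Delta^*)^n$ is dense in $\cZ$, and it has dimension $n$ by Theorem~\ref{thm:main}(b). If $\cZ$ were analytic at $v$, its part over the divisor would have dimension at most $n-1$ there. This is a contradiction. \qed

\end{document}
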